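\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Convergent rational reconstruction of $f(R)$ cosmography at all redshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately an approximate expansion history determines the Lagrangian of metric $f(R)$ gravity. Current cosmographic reconstructions are numerical, involve three derivatives of the Hubble rate $H$ and come with no error bound. We first show that, in a dust universe, no rational luminosity distance or Hubble rate is compatible with $f'(R)\to1$, whatever its Pad\'e order. We then give a reconstruction that uses no derivative of $H$. For every viable cosmology with monotonic curvature, a relative error $\delta$ on $H$ produces an error of at most $6\delta(1+\delta)$ on $f'(R(z))$ over the whole range $0\le z<\infty$, once $f'$ is known today to that accuracy. The constant $6$ is sharp for the method. The reconstructed Lagrangian is convex, has the correct high-curvature slope and, for dust, is accurate to $O(\delta R)$ at all curvatures. Under a mild condition on the matter era, rational approximations of $H^2$ of order $(n+3,n)$ recover $f(R)$ with error $O(n^{-2}R)$, without any analyticity assumption. We prove that no choice of $n$ continuous cosmographic parameters can improve this rate, and that polynomials reach at best $1/n$ on $H$ in the worst case. For distance data and bounded jerk, the optimal error is the power $2/3$ of the data error.
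\end{abstract}

\maketitle

\section{Introduction}

Supernova observations indicate that the cosmic expansion is accelerating \cite{SNe}. A cosmological constant accounts for this fact, but its magnitude remains unexplained \cite{Weinberg}. One alternative is to replace the Ricci scalar in the gravitational action with a function $f(R)$ \cite{reviews}. Since theory does not fix this function, one would like to infer it from the observed expansion history.

The cosmographic approach to this problem approximates $H(z)$ without assuming a model and then solves the Friedmann equation for $f$, with initial conditions at $z=0$ \cite{CCT,CCS}. Taylor series restrict it to low redshifts. Capozziello, D'Agostino and Luongo \cite{CDL} therefore used a $(2,1)$ Pad\'e approximant \cite{Pade} and obtained a numerical $f(R)$ up to $z\simeq10$. They found that $f'$ exceeds unity at large curvature, and suggested that higher orders and modified initial conditions would restore the limit $f'\to1$. Later studies compared Pad\'e orders, Chebyshev approximants and auxiliary variables by means of fits and fiducial models \cite{later}.

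A parallel line of work takes $H(z)$ as exactly known. The linear equation obeyed by $f'$ is familiar from scalar-tensor reconstruction \cite{Boisseau}, and designer models solve it after discarding the mode that grows in the past \cite{designer,Battye}. Closed forms exist for the $\Lambda$CDM history \cite{HeWang,Galanti}, and viability restricts the admissible histories \cite{Brax,Ceron,Chakraborty}. To our knowledge, neither line of work bounds the error on $f$ in terms of the error on $H$, or proves that the reconstruction converges as the order increases.

In this paper we obtain both results on the whole redshift half-line. We rewrite the field equations without derivatives of $H$, integrate each mode in its stable direction and recover $f$ from its tangent lines. The main estimates are Eq.~\eqref{eq:main} for $f'$, Eq.~\eqref{eq:ferror} for $f$ and Eq.~\eqref{eq:rate} for rational approximations. We then construct pairs of viable theories which show that the rates are optimal. All results are analytic, and no data are fitted.

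The paper is organized as follows. In Sec.~\ref{sec:fR}, we define the class of viable cosmologies. In Sec.~\ref{sec:Pade}, we explain why the usual Pad\'e scheme fails at high redshift. In Sec.~\ref{sec:rec}, we present the reconstruction and bound its error. In Sec.~\ref{sec:cons}, we obtain the Lagrangian and its rate of convergence. In Sec.~\ref{sec:opt}, we prove the lower bounds and compare polynomial and rational approximations. Sec.~\ref{sec:end} contains our conclusions.

\section{$f(R)$ gravity}
\label{sec:fR}

In units $8\pi G=c=1$, we consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12f(R)+\mathcal L_m\right].
\end{equation}
A prime denotes $d/dR$, and we set $F\equiv f'$ and $V\equiv RF-f$. In a flat Friedmann-Lema\^itre-Robertson-Walker universe we take $R=6(\dot H+2H^2)$, with the sign opposite to that of Ref.~\cite{CDL}. Matter consists of dust and, possibly, radiation. Its density $\rho(z)$ is taken as known, and $\sigma\equiv\rho+p$. The field equations read \cite{reviews}
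\begin{align}
3FH^2+3H\dot F&=\rho+V/2\,,\label{eq:fr1}\\
\ddot F-H\dot F+2\dot HF&=-\sigma\,.\label{eq:fr2}
\end{align}

We introduce $P\equiv\dot F+2HF$, which is $2F^{3/2}$ times the Hubble rate of the Einstein frame. Equation~\eqref{eq:fr2} becomes $\dot P=3H\dot F-\sigma$. We use $N\equiv\ln a=-\ln(1+z)$ as time, and denote derivatives by the subscripts $N$ and $a$. The field equations are then
\begin{gather}
F_N=\frac PH-2F\,,\qquad P_N=3P-6HF-\frac\sigma H\,,\label{eq:sys}\\
V=6H(P-HF)-2\rho\,.\label{eq:V}
\end{gather}
They contain no derivative of $H$. Conversely, let $H$ be smooth and let $(F,P)$ solve Eq.~\eqref{eq:sys}. Differentiating Eq.~\eqref{eq:V} with $\rho_N=-3\sigma$ gives $V_N=RF_N$. If $R_N\ne0$, the function $f=RF-V$ thus satisfies $f'=F$ and admits $H$ as a solution.

We call a smooth expanding solution on $0\le z<\infty$ \emph{viable} if:
\begin{itemize}
\item[(i)] $R_0>0$ and $dR/dz>0$;
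\item[(ii)] $f'>0$ and $f''\ge0$ at all curvatures attained;
\item[(iii)] $F\to1$ and $3H^2/\rho\to1$ as $z\to\infty$;
\item[(iv)] $\dot F\ge-2HF$ at $z=0$.
\end{itemize}
Condition (i) expresses the invertibility of $R(z)$, also assumed in Ref.~\cite{CDL}. Conditions (ii) and (iii) are the usual requirements of stability and of a standard early universe. Condition (iv) only asks that $G_{\rm eff}\propto1/F$ obey $\dot G_{\rm eff}/G_{\rm eff}\le2H_0$ today.

Every viable cosmology satisfies
\begin{equation}
\begin{gathered}
0<F\le1\,,\qquad F_N\le0\,,\\
0\le P\le2HF\,,\qquad -2H\le H_N\le0\,.
\end{gathered}
\label{eq:apriori}
\end{equation}
Indeed, $F_N=f''R_N\le0$ gives the first line and $P\le2HF$. Since $\dot P<0$, (iv) gives $P\ge0$. Positivity of $R$ gives $H_N\ge-2H$. Finally, $(a^4\dot H)_N=a^4R_N/6<0$. If $\dot H$ were positive at some epoch, it would be positive at all earlier ones, and $H$ would stay bounded, against (iii).

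For dust there is also a constant $M$ such that
\begin{equation}
H^2\le MR\,.
\label{eq:HR}
\end{equation}
To see this, we integrate $(a^4H^2)_N=a^4R/3$ from $a$ to $2a$, obtaining $R(a)\ge\frac45[16H^2(2a)-H^2(a)]$. By (iii), $\liminf_{a\to0}R/H^2\ge4/5$, and $R/H^2$ is continuous and positive at finite $z$.

\section{Pad\'e approximants at high redshift}
\label{sec:Pade}

A rational function has order $(n,m)$ if its numerator and denominator have degrees at most $n$ and $m$. The Pad\'e approximant of that order matches the first $n+m+1$ Taylor coefficients of a given function \cite{Baker}. In Ref.~\cite{CDL} the universe contains dust and $H(z)$ is rational. This is always the case when the luminosity distance $d_L$ is rational, because $1/H=d\chi/dz$ with $\chi\equiv d_L/(1+z)$.

\emph{For dust and a rational $H(z)$, no solution of Eq.~\eqref{eq:fr2} has $F\to1$ as $z\to\infty$.} With $\epsilon\equiv-H_N/H$, that equation reads
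\begin{equation}
F_{NN}-(1+\epsilon)F_N-2\epsilon F=-\rho/H^2\,.
\label{eq:second}
\end{equation}
A rational $H$ behaves as $z^\ell$ with $\ell$ an integer, so that $\epsilon\to\ell$ and $\epsilon_N\to0$. We multiply Eq.~\eqref{eq:second} by $\psi(N-N_*)$, where $\psi\ge0$ is smooth, compactly supported and of unit integral. We integrate by parts and let $N_*\to-\infty$. If $F\to1$, the left-hand side tends to $-2\ell$. The right-hand side tends to $0$ for $\ell\ge2$ and to $-\infty$ for $\ell\le1$. Both cases are contradictory.

Thus, neither a higher order nor different initial conditions can give the limit sought in Ref.~\cite{CDL}. Two further difficulties affect the usual scheme:
\begin{itemize}
\item in the matter era, the homogeneous solutions of Eq.~\eqref{eq:second} are $a^{(5\pm\sqrt{73})/4}$ \cite{designer}, so that a generic error in the conditions at $z=0$ grows as $(1+z)^{0.886}$;
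\item the equation for $f(z)$ contains $d^3H/dz^3$, which is not controlled by the accuracy of a fit to $H$.
\end{itemize}
We shall recover the limit by approximating $H^2$ at order $(n+3,n)$. The next section removes the other two difficulties.

\section{Cosmographic reconstruction with error bounds}
\label{sec:rec}

Let $(H,f)$ be an unknown viable cosmology. We are given a continuous function $\tilde H(z)$ such that
\begin{equation}
\frac1{1+\delta}\le\frac{\tilde H}{H}\le1+\delta\quad(z\ge0)\,,\qquad\Delta\equiv\delta(1+\delta)\,.
\label{eq:band}
\end{equation}
Here $\delta$ need not be small. Beyond the last measured redshift, $\tilde H$ can be continued with the matter-era law, provided that $\delta$ includes the error of this continuation. We may assume that $\tilde H$ is nondecreasing in $z$. Otherwise we replace it with $\max_{\zeta\le z}\tilde H(\zeta)$. Since $H$ is nondecreasing and unbounded, this preserves Eq.~\eqref{eq:band}, as well as the limit $\tilde H/H\to1$ when it holds.

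Even an exact $H(z)$ leaves a one-parameter family of Lagrangians \cite{designer}, so one more number is needed. We take it to be an estimate $\tilde F_0>0$ of $F_0=f'(R_0)$, with
\begin{equation}
|\tilde F_0-F_0|\le6\Delta\,.
\label{eq:F0}
\end{equation}
The choice $\tilde F_0=1$ is allowed whenever $1-F_0\le6\Delta$.

\subsection{The reconstruction procedure}

We decouple Eq.~\eqref{eq:sys} by a Riccati transformation, a standard device for boundary value problems \cite{Ascher}. With $k\equiv\kappa/\tilde H$ and $\gamma\equiv2-6/k$, we solve in turn
\begin{subequations}
\begin{align}
\kappa_N&=5\kappa-\kappa^2/\tilde H-6\tilde H\,,\label{eq:kappa}\\
\nu_N&=-\gamma\nu+\sigma/(\tilde H\kappa)\,,\label{eq:nu}\\
\tilde F_N&=(k-2)\tilde F-k\nu\,,\label{eq:Ft}
\end{align}
\end{subequations}
and set
\begin{equation}
\tilde P=\kappa(\tilde F-\nu)\,,\qquad\tilde V=6\tilde H(\tilde P-\tilde H\tilde F)-2\rho\,.
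\end{equation}
Substitution shows that $(\tilde F,\tilde P)$ solves Eq.~\eqref{eq:sys} with $\tilde H$ in place of $H$.

The first two equations are integrated from the past. We define $\kappa$ as the limit, for $N_i\to-\infty$, of the solution with $\kappa(N_i)=3\tilde H(N_i)$. We define $\nu=K[\sigma/(\tilde H\kappa)]$, where
\begin{equation}
K[g](N)\equiv\int_{-\infty}^Ne^{-\int_x^N\gamma}\,g(x)\,dx\,.
\end{equation}
Equation~\eqref{eq:Ft} is integrated towards the past, starting from $\tilde F_0$.

We first check that $\kappa$ exists and obeys
\begin{equation}
3\tilde H\le\kappa\le6(1+\delta)H\,.
\label{eq:kbounds}
\end{equation}
The right-hand side of Eq.~\eqref{eq:kappa} is $\Phi(\kappa,\tilde H)$, where $\Phi(\kappa,h)\equiv-(\kappa-2h)(\kappa-3h)/h$. A solution cannot fall below $3\tilde H$, because just below this value it would increase with $N$, whereas $\tilde H$ does not. Next, let $\kappa_+=6(1+\delta)H$. The function $\Phi(\kappa_+,h)$ increases with $h$ for $h\le\kappa_+/\sqrt6$, and $\tilde H\le\kappa_+/6$. By Eq.~\eqref{eq:apriori},
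\begin{equation}
\Phi(\kappa_+,\tilde H)\le\Phi(\kappa_+,\kappa_+/6)=-2\kappa_+\le(\kappa_+)_N\,.
\end{equation}
Hence every solution started at $3\tilde H(N_i)$ stays below $\kappa_+$. By the lower bound, solutions started earlier are larger. They therefore converge monotonically to a solution satisfying Eq.~\eqref{eq:kbounds}. In particular, $k\ge3$ and $\gamma\ge0$.

\subsection{Uniform error estimate}

We now prove our main estimate. \emph{For every viable cosmology, under Eqs.~\eqref{eq:band} and \eqref{eq:F0}, the procedure is well defined and, for all $z\ge0$,}
\begin{align}
|\tilde F-F|&\le6\Delta\,,\label{eq:main}\\
|\tilde V-V|&\le\omega\equiv48\Delta\,\kappa\tilde H\le288\Delta(1+\delta)^2H^2\,.\label{eq:mainV}
\end{align}
\emph{Moreover, $\tilde F\to1$ as $z\to\infty$ whenever $\tilde H/H\to1$.}

Let $\theta\equiv1-H/\tilde H$. Equation~\eqref{eq:band} gives
\begin{equation}
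|\theta|\le\delta\,,\qquad|\theta|/H\le\delta/\tilde H\,.
\label{eq:theta}
\end{equation}
The true solution satisfies
\begin{align}
F_N&=P/\tilde H-2F+\theta P/H\,,\nonumber\\
P_N&=3P-6\tilde HF-\sigma/H+6\theta\tilde HF\,.
\end{align}
We decompose it with the reconstructed $\kappa$, by setting $\mu\equiv F-P/\kappa$. Using Eq.~\eqref{eq:kappa} and $P/H=F_N+2F$, we find
\begin{align}
\mu_N&=-\gamma\mu+\frac\sigma{H\kappa}+\theta\,(F_N+\gamma F)\,,\label{eq:mu}\\
F_N&=(k-2)F-k\mu+\theta P/H\,.\label{eq:Ftrue}
\end{align}

The function $\mu$ is bounded, by Eqs.~\eqref{eq:apriori} and \eqref{eq:kbounds}. Since $\gamma\ge0$ and $F$ is monotonic, we also have
\begin{equation}
K[\gamma]\le1\,,\qquad K[|F_N|]\le1-F\,.
\end{equation}
Integrating Eq.~\eqref{eq:mu} from $N_i$ and letting $N_i\to-\infty$ then shows that $A\equiv K[\sigma/(H\kappa)]$ is finite. Hence $\nu=K[(1-\theta)\sigma/(H\kappa)]$ exists. By (iii) and Eq.~\eqref{eq:kbounds}, $\sigma/(H\kappa)$ has a positive lower bound, so the finiteness of $A$ forces $\int_{-\infty}^N\gamma=\infty$. Boundary terms at $-\infty$ therefore vanish, and
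\begin{equation}
\mu=A+K[\theta(F_N+\gamma F)]\,.
\label{eq:muint}
\end{equation}
The difference $m\equiv\nu-\mu$ is thus
\begin{equation}
m=-K\left[\theta\left(\frac\sigma{H\kappa}+F_N+\gamma F\right)\right].
\label{eq:m}
\end{equation}

An integration by parts gives $K[\gamma F]=F+K[|F_N|]$, whence
\begin{equation}
B\equiv K[|F_N|+\gamma F]\le2-F\,.
\end{equation}
Equation~\eqref{eq:muint} implies $A\le\mu+\delta B$, and Eq.~\eqref{eq:m} yields
\begin{align}
|m|&\le\delta(A+B)\nonumber\\
&\le\delta\left[F-P/\kappa+(1+\delta)(2-F)\right]\nonumber\\
&\le2\Delta-\delta P/\kappa\,.
\label{eq:mbound}
\end{align}

Subtracting Eq.~\eqref{eq:Ftrue} from Eq.~\eqref{eq:Ft}, the error $D\equiv\tilde F-F$ obeys
\begin{equation}
D_N=(k-2)D-(km+\theta P/H)\,.
\label{eq:D}
\end{equation}
By Eq.~\eqref{eq:theta} and $P\ge0$, we have $|\theta|P/H\le k\delta P/\kappa$. This term is cancelled by the negative term in Eq.~\eqref{eq:mbound}, so that
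\begin{equation}
|km+\theta P/H|\le2k\Delta\le6\Delta\,(k-2)\,.
\end{equation}
For $N\le N_1\le0$, integration of Eq.~\eqref{eq:D} now gives
\begin{equation}
|D(N)|\le\Gamma\,|D(N_1)|+6\Delta\,(1-\Gamma)\,,
\label{eq:Dbound}
\end{equation}
where $\Gamma=\exp[-\int_N^{N_1}(k-2)]\le e^{N-N_1}$. The choice $N_1=0$ proves Eq.~\eqref{eq:main}. It also shows that an error on $\tilde F_0$, of any size, decays at least as $1/(1+z)$.

Equation~\eqref{eq:Dbound} uses Eq.~\eqref{eq:theta} only for $N\le N_1$. If $\tilde H/H\to1$, it therefore holds with arbitrarily small $\Delta$ for $N_1$ early enough. This proves $\tilde F\to1$.

Finally, the definitions of $V$ and $\tilde V$ give the identity
\begin{align}
\tilde V-V={}&6\tilde H\big[\tilde P-P-\tilde HD\big]\nonumber\\
&+6(\tilde H-H)\big[\dot F-F(\tilde H-H)\big]\,.
\label{eq:Vdiff}
\end{align}
Since $\tilde P-P=\kappa(D-m)$, the first term equals $6\tilde H^2[(k-1)D-km]$, and its modulus is at most $(48k-36)\Delta\tilde H^2$. The modulus of the second is at most $18\Delta\tilde H^2$, because $|\dot F|\le2H$ and $|\tilde H-H|\le\delta\tilde H$. Adding the two and using Eq.~\eqref{eq:kbounds} proves Eq.~\eqref{eq:mainV}.

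\subsection{Sharpness of the constant}

For this procedure, the constant $6$ in Eq.~\eqref{eq:main} cannot be lowered. Consider $\Lambda$CDM, for which $F=1$ and $P=2H$, and take $\tilde F_0=1$. Let $\tilde H/H$ equal $1+\delta$ for $N\le-L-1$ and $1/(1+\delta)$ for $N\ge-L$, with a monotonic interpolation in between. We let first $\delta\to0$ and then $\Omega_{m0}\to0$, at fixed $L$.

For $\delta=0$, Eq.~\eqref{eq:kappa} reads $k_N=-(k-2)(k-3)+\epsilon k$, with $3\le k\le6$. In the de Sitter limit $\epsilon\to0$, so $k\to3$, $\gamma\to0$ and $\sigma/H^2\to0$ on $[-L-1,0]$. At $N=-L-1$, Eqs.~\eqref{eq:muint} and \eqref{eq:m} give $m/\delta\to-(\mu+1)=-4/3$. This value persists up to $N=0$, since the damping and the source both vanish there. On $[-L,0]$ we have $\theta=-\delta$, and Eq.~\eqref{eq:D} reduces to $D_N=D+6\delta$. Hence $|D(-L)|/\delta\to6(1-e^{-L})$, which is arbitrarily close to $6$.

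\section{Cosmological consequences}
\label{sec:cons}

\subsection{The Lagrangian and its viability}

To pass from $z$ to $R$ one normally inverts $R(z)$, which requires $\dot H$. Convexity makes this step unnecessary. By (ii), $f$ lies above its tangent lines:
\begin{equation}
f(R)\ge F(z)R-V(z)\,,
\label{eq:tangent}
\end{equation}
with equality at $R=R(z)$. We therefore define the reconstructed Lagrangian as
\begin{equation}
\hat f(R)\equiv\sup_{z\ge0}\Big\{\min[\tilde F(z),1]\,R-\tilde V(z)-\omega(z)\Big\}\,,
\label{eq:fhat}
\end{equation}
which involves known quantities only.

Since $F\le1$, taking the minimum does not spoil Eq.~\eqref{eq:main}. By Eqs.~\eqref{eq:main}, \eqref{eq:mainV} and \eqref{eq:tangent}, each line in Eq.~\eqref{eq:fhat} lies below $f(R)+6\Delta R$. At $R=R(z)$, the line labelled by $z$ lies above $f(R)-6\Delta R-2\omega(z)$. Therefore, \emph{at every curvature $R=R(z)$,}
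\begin{equation}
-6\Delta R-2\omega(z)\le\hat f(R)-f(R)\le6\Delta R\,.
\label{eq:ferror}
\end{equation}
For dust and $\delta\le1$, Eq.~\eqref{eq:HR} turns this into
\begin{equation}
|\hat f(R)-f(R)|\le C\delta R\quad\text{for all }R\ge R_0\,,
\label{eq:frel}
\end{equation}
where $C$ depends only on $M$.

The viability conditions hold by construction. As a supremum of lines, $\hat f$ is convex, so that $\hat f''\ge0$ in the sense of distributions. Equation~\eqref{eq:Ft} gives $\tilde F>0$, because $\tilde F_0$ and $\nu$ are positive. If $\tilde H/H\to1$, the slopes in Eq.~\eqref{eq:fhat} have a positive infimum and their supremum is $1$. Hence
\begin{equation}
0<\hat f'\le1\,,\qquad\lim_{R\to\infty}\hat f'(R)=1\,,
\end{equation}
where the derivatives are one-sided at possible corners.

The same estimate provides a test of the whole class. If $\tilde F$ exceeds $1+6\Delta$, or decreases with $z$ by more than $12\Delta$, no viable cosmology satisfies Eqs.~\eqref{eq:band} and \eqref{eq:F0}.

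\subsection{Convergence of rational approximations}

From now on we consider dust, as in Ref.~\cite{CDL}. We set $W(a)\equiv a^3H^2$, so that $W(0)=\rho_0/3$. Let $\mathcal C_M$ be the class of viable cosmologies which satisfy Eq.~\eqref{eq:HR} and, in fixed units,
\begin{equation}
W\ge1/M\,,\qquad\mathop{\rm Var}_{0<a\le1}W_a\le M\,.
\end{equation}
The identity $aW_a+W=a^3R/3$ shows that the monotonicity of $R$ already controls the total variation of $W_a$ away from $a=0$. Belonging to some $\mathcal C_M$ therefore restricts only the approach to the matter era. For example, it allows any constant dark energy equation of state $w\le-1/3$. No bound on the jerk or on higher derivatives is imposed.

We use Popov's theorem \cite{Popov}: if a function on $[0,1]$ is the primitive of a function of total variation at most $M$, some rational function of order $(n,n)$ approximates it uniformly within $C_0M/n^2$, where $C_0$ is an absolute constant. Let $r_n(a)$ be such an approximant of $W$. Adding a constant, which at most doubles the error, we can impose $r_n(0)=\rho_0/3$. Then
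\begin{equation}
H_n^2(z)\equiv(1+z)^3\,r_n\!\left(\frac1{1+z}\right)
\end{equation}
has order $(n+3,n)$ and no poles for $z\ge0$. It satisfies $H_n/H\to1$ as $z\to\infty$, and
\begin{equation}
\sup_{z\ge0}\left|H_n^2/H^2-1\right|\le2C_0M^2/n^2\,.
\end{equation}
We apply the procedure to $H_n$, with $\tilde F_0$ as in Eq.~\eqref{eq:F0}. \emph{For every cosmology in $\mathcal C_M$ and all $n\ge n_0(M)$, the result is viable in the above sense and satisfies}
\begin{equation}
\sup_{z\ge0}|\tilde F-F|+\sup_{R\ge R_0}\frac{|\hat f-f|}{R}\le\frac{C(M)}{n^2}\,.
\label{eq:rate}
\end{equation}
A best uniform fit to data with relative error $\delta$ gives, by the triangle inequality, the bound $O(\delta+n^{-2})$.

\subsection{Pad\'e approximants of the dark energy density}

The functions $r_n$ are fitted over the whole range, since derivatives at $z=0$ do not determine a non-analytic history. For a natural analytic family, Pad\'e approximants at $z=0$ suffice, and all constants are explicit.

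Suppose that $\rho_{DE}\equiv3H^2-\rho$ is a positive superposition of components with constant $w\in[-1,-2/3]$. This includes the designer models of Ref.~\cite{Battye} with $w$ in that range. The function $g\equiv\rho_{DE}/(1+z)$ is then a superposition of powers $(1+z)^{-\beta}$ with $0\le\beta\le1$. Euler's integral for these powers gives
\begin{equation}
g(z)=\int_0^1\frac{d\lambda(u)}{1+uz}\,,\qquad d\lambda\ge0\,.
\end{equation}
For such a Stieltjes function, the $(n-1,n)$ Pad\'e approximant $g_n$ is the $n$-point Gauss quadrature of the integral \cite{Baker}. Its error for $z>0$ is
\begin{equation}
g-g_n=\min_Q\int_0^1\frac{Q(u)^2\,d\lambda(u)}{1+uz}\,,
\end{equation}
where $Q$ runs over polynomials of degree at most $n$ with $Q(-1/z)=1$. The Chebyshev choice $Q=T_n(1-2u)/T_n(1+2/z)$ yields the classical bound
\begin{equation}
0\le\frac{g-g_n}{g}\le4\left(\frac{\sqrt{1+z}-1}{\sqrt{1+z}+1}\right)^{2n}\le4e^{-4n/\sqrt{1+z}}\,.
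\end{equation}
We take $3H_n^2=\rho+(1+z)g_n$, which again has order $(n+3,n)$. Since $g(z)\le g(0)$ and $y^4e^{-4ny}\le(en)^{-4}$ for $y\ge0$,
\begin{equation}
0\le1-\frac{H_n^2}{H^2}\le\frac{1-\Omega_{m0}}{\Omega_{m0}}\,\frac4{(en)^4}\quad(z\ge0)\,.
\end{equation}
Any viable theory with such a history is thus recovered at the rate $n^{-4}$.

The case $n=2$ requires only $\Omega_{m0}$, $F_0$ and the cosmographic parameters $(H_0,q_0,j_0,s_0)$. For $\Omega_{m0}=0.3$ and exact parameters, Eq.~\eqref{eq:main} guarantees $|\tilde F-F|<0.033$ at every redshift. For $n=3$ the bound is $0.0064$.

\subsection{Reconstruction from distances}

Suppose instead that we are given a continuous $\tilde\chi$ with
\begin{equation}
|\tilde\chi-\chi|\le\eta\,(1+z)/H\,,
\label{eq:eta}
\end{equation}
and that the true jerk $j$ is bounded. We have $\chi_N=-1/(aH)$, $\chi_{NN}=q\chi_N$ and $\chi_{NNN}=(3q^2+q-j)\chi_N$, where $|q|\le1$ by Eq.~\eqref{eq:apriori}. Taylor's formula then shows that
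\begin{equation}
\frac1{a\tilde H}\equiv\frac{4\tilde\chi(N-h)-\tilde\chi(N-2h)-3\tilde\chi(N)}{2h}
\end{equation}
has relative error $O(h^2+\eta/h)$, uniformly in $z$. For small $\eta$, the choice $h=\eta^{1/3}$ and Eq.~\eqref{eq:frel} give
\begin{equation}
|\hat f-f|\le C\eta^{2/3}R\,,
\label{eq:dist}
\end{equation}
where $C$ depends on $M$ and on the bound on the jerk.

\section{Polynomial vs rational approximations}
\label{sec:opt}

We now show that the rates in Eqs.~\eqref{eq:frel}, \eqref{eq:rate} and \eqref{eq:dist} cannot be improved. Below, $M$ is fixed and sufficiently large, and $c$ denotes positive constants independent of $n$, $\delta$ and $\eta$.

\subsection{A family of viable theories}

As a reference we take the $\Lambda$CDM history with $F=1-\varphi/4$. Here $\varphi_N=(k-2)\varphi$ and $\varphi(0)=1$, with $k$ computed from $\tilde H=H$. The pair $(\varphi,\kappa\varphi)$ solves the homogeneous part of Eq.~\eqref{eq:sys}. Since $3\le k\le6$, we have $0<\varphi\le a$, $\dot F<0$ and $P>0$. This designer model is viable, with strict inequalities in (i), (ii) and (iv).

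We divide $-2\le N\le-1$ into $L$ cells of length $h=1/L$, with left endpoints $N_i$. Let $\psi\ne0$ be smooth and supported in $(0,1)$. For $\tau\in[-1,1]^L$, we perturb the comoving distance by
\begin{equation}
\xi_\tau=\alpha h^3\sum_{i=1}^L\tau_i\,\psi\!\left(\frac{N-N_i}{h}\right).
\end{equation}
The new Hubble rate is $H_\tau=H/(1-\theta_\tau)$, with $\theta_\tau=aH(\xi_\tau)_N$. The function $\theta_\tau$ and its first two derivatives are $O(\alpha h^2)$, $O(\alpha h)$ and $O(\alpha)$, respectively. For a small fixed $\alpha$, the curvature $R_\tau$ is therefore monotonic, with the same range as $R$. The jerk and the variation of $W_a$ are bounded uniformly in $L$ and $\tau$.

Let $y_\tau=(F_\tau,P_\tau)$ solve Eq.~\eqref{eq:sys} for $H_\tau$ and coincide with the reference solution $y$ for $N\le-2$. The difference $d=y_\tau-y$ obeys
\begin{equation}
d_N=\mathcal A_\tau d+(\xi_\tau)_N\,\mathcal G+O(h^4)\,,
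\end{equation}
where $\mathcal A_\tau$ is the matrix of the perturbed system, which is uniformly bounded on $[-2,0]$, and $\mathcal G$ is a fixed smooth vector function. It follows that
\begin{equation}
(d-\xi_\tau\mathcal G)_N=\mathcal A_\tau(d-\xi_\tau\mathcal G)+O(h^3)\,.
\end{equation}
Gronwall's inequality gives $d=O(h^3)$ on $[-2,0]$, and Eq.~\eqref{eq:sys} gives $(F_\tau)_N=F_N+O(h^2)$. For large $L$, the Lagrangians $f_\tau=R_\tau F_\tau-V_\tau$ thus define viable cosmologies in $\mathcal C_M$.

The identity \eqref{eq:Vdiff} and $\theta_{-\tau}=-\theta_\tau$ imply
\begin{equation}
V_\tau-V_{-\tau}=12H\dot F\,\theta_\tau+O(h^3)\,.
\end{equation}
Suppose that $|\tau_i|=1$ for some $i$. In that cell $\theta_\tau$ takes values of both signs and of order $h^2$. We choose a point where $\dot F\theta_\tau\ge ch^2$ and apply Eq.~\eqref{eq:tangent} to $f_{-\tau}$, obtaining
\begin{align}
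f_{-\tau}(R_\tau)-f_\tau(R_\tau)&\ge(F_{-\tau}-F_\tau)R_\tau+V_\tau-V_{-\tau}\nonumber\\
&\ge ch^2\,.
\label{eq:sep}
\end{align}
Here $R_\tau$ stays in a fixed bounded interval.

\subsection{Optimality of the rates}

Consider any $n$ numbers that depend continuously on the cosmology along this family. Examples are the cosmographic parameters and the values of $H$ or $d_L$ at given redshifts. We add $F_0$ to the list and take $L=n+2$. Following the argument used for nonlinear widths in Ref.~\cite{DHM}, we apply the Borsuk-Ulam theorem to the boundary of $[-1,1]^L$. It gives a pair $\pm\tau$ on which all $n+1$ numbers agree. By Eq.~\eqref{eq:sep}, \emph{for large $n$, any reconstruction based on $\rho$, $F_0$ and $n$ continuous parameters has worst-case error at least $cn^{-2}$ on $f$.}

For every large $L$, the same argument gives a pair with equal $F_0$ that satisfies Eq.~\eqref{eq:sep}. Its Hubble rates differ by $O(h^2)$ and its distances by $O(h^3)$. Choosing $h\propto\delta^{1/2}$ or $h\propto\eta^{1/3}$ makes the two theories compatible with the same data. Hence, \emph{no method has worst-case error below $c\delta$ under Eq.~\eqref{eq:band}, or below $c\eta^{2/3}$ under Eq.~\eqref{eq:eta}.} Table~\ref{tab} collects these results.

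\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Input & Our method & Any method\\
\hline
$H$ with error $\delta$ & $O(\delta)$ & $\ge c\delta$\\
Distances with error $\eta$ & $O(\eta^{2/3})$ & $\ge c\eta^{2/3}$\\
$O(n)$ parameters & $O(n^{-2})$ & $\ge cn^{-2}$\\
\hline
\end{tabular}
\caption{Worst-case value of $\sup_R|\hat f-f|/R$ over $\mathcal C_M$. The second row assumes bounded jerk. The last lower bound refers to continuous parameters.}
\label{tab}
\end{table}

Best rational fits need not depend continuously on the data, so we treat them directly. Take $\tau=(1,\dots,1)$ and $L=2n+1$. In each cell, $W_\tau-W_{-\tau}$ takes values above $ch^2$ and below $-ch^2$. Suppose that both functions had approximants of order $(n,n)$ with error below $ch^2/2$. The difference of these approximants would be nonzero and have at least $2n+1$ zeros, while its numerator has degree at most $2n$. Thus $n^{-2}$ is the exact worst-case order of rational approximation of $W$ on $\mathcal C_M$.

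\subsection{The rate of polynomial approximations}

Polynomials are slower. Let $\Theta$ be a smooth nondecreasing function, equal to $0$ for negative arguments and to $1$ for arguments above $1$. For $0<b<1/2$, we modify the reference curvature to
\begin{equation}
R_b=R-\alpha\,\Theta\!\left(\frac{N+1}{b}\right).
\end{equation}
We define $H_b$ by $(a^4H_b^2)_N=a^4R_b/3$, with $H_b=H$ for $N\le-1$. Then $R_b$ is monotonic and $H_b-H=O(\alpha)$, uniformly in $b$. Integrating Eq.~\eqref{eq:sys} from $N=-1$, we see that $F$, $P$ and $F_N$ also change by $O(\alpha)$. For small fixed $\alpha$, all these cosmologies belong to $\mathcal C_M$.

As $b\to0$, $H_b$ converges uniformly to a function with a corner at $z=e-1$. Let $x$ be any smooth variable with $dx/dz\ne0$, such as $z$ itself or $z/(1+z)$. On $0\le z\le2$, the limit is a nonzero multiple of $|x-x_*|$ plus a function with Lipschitz derivative. By Bernstein's theorem, polynomials of degree $n$ approximate the first term with error at least $c/n$. By Jackson's theorem, they approximate the second within $O(n^{-2})$ \cite{DL}.

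Taking $b$ small for each $n$, we conclude that \emph{the worst-case error on $H$ of polynomials of degree $n$ is at least $c/n$ on $\mathcal C_M$, already for $z\le2$.} The same argument applies to $H^2$ and $W$. It covers Taylor, Chebyshev and auxiliary-variable series.

\section{Conclusions and perspectives}
\label{sec:end}

We have given a cosmographic reconstruction of $f(R)$ gravity with proved error bounds at all redshifts. The scheme of Ref.~\cite{CDL} cannot reach the limit $f'\to1$ at any Pad\'e order. Approximating $H^2$ at order $(n+3,n)$, and integrating each mode in its stable direction, restores this limit. A relative error $\delta$ on $H$ then causes an error of at most $6\delta(1+\delta)$ on $f'(R(z))$. The Lagrangian follows from its tangent lines and is automatically convex. Its rates of convergence, $\delta$, $\eta^{2/3}$ and $n^{-2}$, are optimal, and rational functions attain twice the exponent available to polynomials in approximating the expansion history.

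These results assume spatial flatness and monotonic curvature, so they do not cover solutions in which scalaron oscillations make $R(z)$ non-monotonic. The constant in Eq.~\eqref{eq:mainV} has not been optimized. Our bounds also concern background information alone, and local gravity tests constrain $1-F_0$ far more tightly than percent-level data on $H$ \cite{Brax,Ceron}. Natural next steps are to include spatial curvature, to combine the method with growth data and to apply it to measured confidence bands for $H(z)$.

\end{document}
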